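\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\title[A sharp invasion criterion]{A sharp invasion criterion for population dynamics under random switching}
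\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coexistence of interacting species is usually tested through their invasion rates. For $n$ species following a Kolmogorov piecewise deterministic Markov process, Hening and Sabharwal proved persistence and exponential convergence to equilibrium when one weighted sum of the invasion rates is positive at every ergodic measure on the boundary. We replace the weighted sum by a Lipschitz function of the logarithmic densities. The new criterion is sufficient under weaker assumptions at infinity. It holds whenever the invasion graph is acyclic and every community can be invaded. Under a controllability assumption on the switching it is also necessary for exponential convergence, in every dimension. Finally, we show that persistence alone cannot be characterized by invasion rates. There are two four-species systems with the same boundary ergodic measures and the same nonzero invasion rates, of which exactly one is persistent.
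\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A community of species can coexist only if its members recover after becoming rare. The standard measure of recovery is the invasion rate, which is the mean per-capita growth rate of a rare species while the others fluctuate in a stationary regime. A central question of mathematical ecology is what these numbers say about the full system.

For differential equations, Hofbauer \cite{H81} obtained permanence from a single weighted sum of invasion rates that is positive along the whole boundary. The weights were later allowed to vary between the pieces of a Morse decomposition \cite{S00,GH03}. Hofbauer and Schreiber \cite{HoSc22} showed that the signs of the rates suffice when an associated invasion graph has no cycle.

In random environments, the general results known to us rest on a single weighted sum \cite{SBA11,RS14,HN18,B23}. Recent work extends the theory to infinite dimensions \cite{FS26}, treats Volterra--Lyapunov stable interactions \cite{R26}, and develops criteria for extinction \cite{FS24,NN26,BHT26}. Roth and Schreiber \cite{RS14} ask when invasibility of every subcommunity is enough for coexistence. For nondegenerate diffusions with at most three species, Hening, Nguyen and Schreiber \cite{HNS22} proved that the invasion rates generically determine the outcome, and they conjectured a similar classification in higher dimensions.

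This paper concerns environments that switch randomly between finitely many states, as in \cite{BL16}. Our starting point is the main theorem of Hening and Sabharwal \cite[Theorem 2.1]{HeSa25}. It derives persistence and exponential ergodicity from Hofbauer's condition on a non-compact state space. We determine the condition that should take its place.
\begin{enumerate}
\item Hofbauer's condition says that a \emph{linear} function of the logarithmic densities decreases along certain line segments given by the invasion rates. A \emph{Lipschitz} function is enough (Theorem \ref{t:pers}).
\item Such a function exists under the hypotheses of the invasion graph theorem of \cite{HoSc22}, which therefore has a stochastic counterpart in every dimension (Theorem \ref{t:graph}).
\item If the switching is controllable, such a function exists \emph{if and only if} the process converges exponentially fast to a coexistence equilibrium (Theorem \ref{t:iff}). The controllability assumption cannot simply be dropped (Section \ref{s:nocontrol}).
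\item The word ``exponentially'' cannot be dropped either. With four species, the invasion rates do not determine whether a controllable system is persistent (Theorem \ref{t:counter}).
\end{enumerate}
We do not treat diffusions. Thus (4) excludes a classification by invasion rates for switched systems, but it does not formally settle the conjecture of \cite{HNS22}.

Section \ref{s:pdmp} contains the model and the results, and Section \ref{s:app} gives examples. Section \ref{s:prep} collects preliminary lemmas, the routine ones being proved in Appendix \ref{a:prep}. Theorems \ref{t:pers} and \ref{t:graph} are proved in Section \ref{s:perm}, Theorem \ref{t:iff} in Section \ref{s:nec}, and Theorem \ref{t:counter} in Section \ref{s:ext}.

Several ideas come from elsewhere. Lipschitz functions that decrease along an averaged vector field were used by Malyshev and Men'shikov for random walks in an orthant \cite{MM79,FMM95}. The mechanism behind Theorem \ref{t:counter} is the scattering that Ignatyuk and Malyshev studied for walks in $\mathbb Z_+^4$ \cite{IM93}. Lemma \ref{l:key} is in the spirit of the semi-uniform subadditive ergodic theorem \cite{S98}. The passage from a logarithmic drift to a geometric one follows \cite{HN18,B23,HeSa25}.

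\section{Piecewise Deterministic Markov Processes}\label{s:pdmp}

Let $\CN$ be a finite set of environments. The densities $\BX=(X_1,\dots,X_n)$ solve
\begin{equation}\label{e:model}
\frac{dX_i}{dt}(t)=X_i(t)f_i(\BX(t),r(t)),\qquad i\in[n]:=\{1,\dots,n\},
\end{equation}
and $r(t)$ jumps from $k$ to $l\ne k$ at rate $q_{kl}(\BX(t))$. Put $q_{kk}=-\sum_{l\ne k}q_{kl}$ and $Q=(q_{kl})$. The process $Z(t)=(\BX(t),r(t))$ lives on $E=\R_+^n\times\CN$. It has semigroup $(P_t)$ and generator
\[
\Lom G(\bx,k)=\sum_i x_if_i(\bx,k)\,\partial_iG(\bx,k)+\sum_l q_{kl}(\bx)G(\bx,l).
\]
We write $z=(\bx,k)$, and $|\cdot|$ is the $\ell^1$ norm. Let $A(t)=\int_0^tf(Z(s))\,ds$, so that $X_i(t)=X_i(0)e^{A_i(t)}$. Every face
\[
E^I=\{z\in E: x_i>0\text{ if and only if }i\in I\},\qquad I\subset[n],
\]
is invariant. We put $E^\circ=E^{[n]}$. The \emph{depth} of species $i$ is $y_i(z)=\max\{0,-\ln x_i\}$, and $Y(t)=y(Z(t))$.

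\begin{deff}
The process is \emph{persistent in probability} if for each $\eps>0$ there is $\delta>0$ such that $\liminf_{t}\PP_z\{\min_iX_i(t)\ge\delta\}\ge1-\eps$ for all $z\in E^\circ$. It is \emph{almost surely persistent} if for each $\eps>0$ there is $\delta>0$ such that $\liminf_t\frac1t\int_0^t\1_{\{\min_iX_i(s)\ge\delta\}}ds\ge1-\eps$ holds $\PP_z$-almost surely for all $z\in E^\circ$.
\end{deff}

The following assumption is in force throughout.

\begin{asp}\label{a:infty}
The $f_i(\cdot,k)$ are locally Lipschitz and the $q_{kl}$ are continuous. There are $\gamma>0$ and a function $F:E\to[1,\infty)$, of class $C^1$ in $\bx$, such that $F\to\infty$ as $|\bx|\to\infty$ and
\[
\limsup_{|\bx|\to\infty}\ \max_k\left[\frac{\Lom F(\bx,k)}{F(\bx,k)}+\gamma\big(1+|f(\bx,k)|\big)\right]<0 .
\]
\end{asp}

\begin{rmk}
This is weaker than \cite[Assumptions 2.1 and 2.2]{HeSa25}. We need no bound on the switching rates, no irreducibility of $Q$, no growth rate for $F$, and no bound on the ratios $F(\bx,k)/F(\bx,l)$.
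\end{rmk}

Each ergodic probability measure $\mu$ is carried by one face $E^{I_\mu}$. Let $\M$ be the set of ergodic measures with $I_\mu\ne[n]$; it may be infinite. The \emph{invasion rates} of an invariant probability measure form the vector $\lambda(\mu)=\int f\,d\mu$. By Lemma \ref{l:inv} these vectors are bounded, and $\lambda_i(\mu)=0$ when $\mu$ is ergodic and $i\in I_\mu$.

\begin{deff}
Let $\mu$ be ergodic. A \emph{$\mu$-segment of duration $t\ge0$} is a pair $(u,u')$ of points of $\R_+^n$ such that $u_i=0$ for $i\in I_\mu$ and $u'=u-t\lambda(\mu)$. A function $\Psi$ \emph{decreases at rate $c$} along it if $\Psi(u')\le\Psi(u)-ct$.
\end{deff}

A segment describes the depths, on a large scale, while the community $\mu$ is resident. The residents stay at depth zero and the other species move according to their invasion rates. Our criterion is the following.

\begin{asp}\label{a:lip}
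There is a Lipschitz function $\Psi:\R_+^n\to[0,\infty)$ that decreases at rate $1$ along every $\mu$-segment, for every $\mu\in\M$.
\end{asp}

\begin{rmk}
Hofbauer's condition \cite[Assumption 2.3]{HeSa25} is equivalent to the existence of positive weights $p_i$ with $\inf_{\mu\in\M}\sum_ip_i\lambda_i(\mu)>0$. This is the case of a linear $\Psi$.
\end{rmk}

\begin{rmk}
Assumption \ref{a:lip} involves only the pairs $(I_\mu,\lambda(\mu))$. It holds if and only if there is $C$ such that every finite sequence of segments $(u^j,v^j)$ of measures in $\M$, with durations $t_j$, satisfies
\begin{equation}\label{e:chain}
\sum_{j\ge1}t_j\le C\sum_{j\ge1}|u^j-v^{j-1}|,\qquad v^0=0.
\end{equation}
Indeed, given $\Psi$, telescoping gives \eqref{e:chain} with an extra term $\Psi(0)$, which disappears after dilating the sequence. Conversely, given \eqref{e:chain}, let $\Psi(u)$ be the supremum of $\sum t_j-C\sum|u^j-v^{j-1}|$ over all sequences with $v^0=u$, the empty one included. Then $0\le\Psi(u)\le C|u|$ and $\Psi$ is $C$-Lipschitz. Placing a segment in front of a sequence shows that $\Psi$ decreases at rate $1$.
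\end{rmk}

An open set $U$ is \emph{accessible} from $z$ if $P_t(z,U)>0$ for some $t$.

\begin{asp}\label{a:doeb}
There are an open set $U\subset E^\circ$ accessible from every point of $E^\circ$, a time $t_0>0$ and a nonzero measure $\xi$ such that $P_{t_0}(z,\cdot)\ge\xi$ for all $z\in U$.
\end{asp}

When $f$ is smooth and every $Q(\bx)$ is irreducible, we use two results of Bena\"im, Le Borgne, Malrieu and Zitt. They concern bounded time intervals, so they apply here by localization. Put $G^k(\bx)=(x_if_i(\bx,k))_{i\in[n]}$.
\begin{enumerate}
\item[(B1)] Every solution of $\dot\bx\in\Conv\{G^k(\bx):k\in\CN\}$ lies in the support of the law of $\BX$ with the same initial density, for uniform convergence on bounded time intervals \cite[Theorem 3.4]{BBMZ15}. We call these solutions \emph{controlled paths}.
\item[(B2)] Suppose that the differences $G^k-G^l$ and their iterated Lie brackets with the fields $G^j$ span $\R^n$ at $\bx^*$ (the \emph{strong bracket condition}). Then the minorization in Assumption \ref{a:doeb} holds on $U_0\times\{k_0\}$ for some neighborhood $U_0$ of $\bx^*$ and some $k_0$ \cite[Section 4]{BBMZ15}.
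\end{enumerate}
So Assumption \ref{a:doeb} holds if controlled paths from every positive point approach a positive point where the strong bracket condition holds. In particular it follows from \cite[Assumption 2.4]{HeSa25}.

\begin{thm}\label{t:pers}
Suppose that Assumptions \ref{a:infty} and \ref{a:lip} hold. There are positive constants $b_1,b_2,\theta,a,C$ such that $V(z)=F(z)\exp\big(b_1\Psi(y(z))+b_2|y(z)|\big)$ satisfies
\begin{equation}\label{e:drift}
P_tV^\theta(z)\le Ce^{-at}V^\theta(z)+C,\qquad t\ge0,\ z\in E^\circ .
\end{equation}
The process is persistent in probability and almost surely persistent.

If Assumption \ref{a:doeb} also holds, there is a unique invariant probability measure $\pi^*$ on $E^\circ$. It integrates $V^\theta$, and for some $a',C'>0$
\[
\|P_t(z,\cdot)-\pi^*\|_{\TV}\le C'e^{-a't}V^\theta(z),\qquad t\ge0,\ z\in E^\circ .
\]
For every locally bounded $\pi^*$-integrable $\varphi$ and every $z\in E^\circ$, almost surely $\frac1t\int_0^t\varphi(Z(s))\,ds\to\int\varphi\,d\pi^*$.
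\end{thm}

We next give a condition on signs alone. Let $\Se=\{I_\mu:\mu\in\M\}$ be the set of \emph{communities}. Suppose that for each $I\in\Se$ the complement of $I$ splits into two sets $I^+$ and $I^-$ such that
\begin{equation}\label{e:signs}
\lambda_j(\mu)>0\text{ for }j\in I^+,\qquad \lambda_j(\mu)<0\text{ for }j\in I^-,\qquad\text{whenever }I_\mu=I .
\end{equation}
As in \cite{HoSc22}, the \emph{invasion graph} has vertex set $\Se$, and an edge $I\to J$ when $I\ne J$, $J\setminus I\subset I^+$ and $I\setminus J\subset J^-$.

\begin{thm}\label{t:graph}
Suppose that Assumption \ref{a:infty} and \eqref{e:signs} hold, that the invasion graph is acyclic, and that $I^+\ne\emptyset$ for every $I\in\Se$. Then Assumption \ref{a:lip} holds with a piecewise linear $\Psi$, and Theorem \ref{t:pers} applies.
\end{thm}

For the converse of Theorem \ref{t:pers}, the environment must be able to move rare species in every direction.

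\begin{asp}\label{a:control}
The function $f$ is smooth, every $Q(\bx)$ is irreducible, and
\begin{enumerate}
\item[(i)] $0$ is an interior point of $\Conv\{f(0,k):k\in\CN\}\subset\R^n$;
\item[(ii)] controlled paths from every $\bx\in\R_+^n$ come arbitrarily close to $0$.
\end{enumerate}
\end{asp}

\begin{rmk}
Condition (i) requires at least $n+1$ environments. For competitive systems, where $f_i(\bx,k)\le f_i(0,k)$, it implies (ii), because some mixture of environments makes every growth rate negative.
\end{rmk}

\begin{thm}\label{t:iff}
Under Assumptions \ref{a:infty} and \ref{a:control} the following are equivalent.
\begin{enumerate}
\item[(a)] Assumption \ref{a:lip} holds.
\item[(b)] There are $T,C>0$, $\kappa\in(0,1)$ and a measurable $W:E^\circ\to[1,\infty)$, whose sublevel sets are relatively compact in $E^\circ$, such that $P_TW\le\kappa W+C$.
\item[(c)] There are a probability measure $\pi^*$ on $E^\circ$ and $a>0$ such that, for all $z\in E^\circ$, $e^{at}\|P_t(z,\cdot)-\pi^*\|_{\TV}\to0$ as $t\to\infty$.
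\end{enumerate}
\end{thm}

Statement (c) is the convergence asserted in \cite[Theorem 2.1]{HeSa25}. One would like a similar characterization of persistence itself. Our last result shows that there is none.

\begin{thm}\label{t:counter}
There are two systems with $n=4$ and the same constant switching rates, both satisfying Assumptions \ref{a:infty} and \ref{a:control}, with the following properties.
\begin{enumerate}
\item[(i)] They have the same finite set $\M$ and the same invasion rates, and $\lambda_j(\mu)\ne0$ for all $\mu\in\M$ and $j\notin I_\mu$.
\item[(ii)] The first is persistent in both senses. From every point of $E^\circ$ its law converges in total variation to one invariant probability measure on $E^\circ$, but statement (c) of Theorem \ref{t:iff} fails.
\item[(iii)] The second has no invariant probability measure on $E^\circ$. For all $z\in E^\circ$ and $\delta>0$ it satisfies $\frac1t\int_0^t\PP_z\{\min_iX_i(s)\ge\delta\}\,ds\to0$.
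\end{enumerate}
\end{thm}

\section{Applications}\label{s:app}

In all the examples below, Assumption \ref{a:infty} holds with $F=1+|\bx|$, because $\Lom F\le C|\bx|-c|\bx|^2+C$ with $c>0$ and $|f|\le C(1+|\bx|)$.

\subsection{Two competitors and a mediator}
Let $a_i(k)\in[1,2]$ and let the switching rates be arbitrary continuous functions. Take a smooth $\psi:\R_+\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1/3,\infty)$. For $\{i,j\}=\{1,2\}$ put
\[
f_i=a_i(k)-x_i-\frac{4x_j}{1+15x_3},\qquad f_3=a_3(k)-x_3-6\psi(x_1+x_2).
\]
Species 3 needs one of the competitors, and it weakens their interference. The sum $s=x_1+x_2$ satisfies $\dot s\ge s-\frac52s^2$. So $\psi$ vanishes on the support of every ergodic measure containing species 1 or 2. No ergodic measure has $I_\mu=\{3\}$. If $I_\mu=\{1\}$ then $1\le x_1\le2$ on the support, and if $I_\mu=\{1,3\}$ then $x_1\le2$ and $x_3\ge1$ there. Up to exchanging 1 and 2, the invasion rates lie in the following ranges.
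\[
\begin{array}{c|ccc}
I_\mu&\lambda_1&\lambda_2&\lambda_3\\ \hline
\emptyset&[1,2]&[1,2]&[-5,-4]\\
\{1\}&0&[-7,-2]&[1,2]\\
\{1,2\}&0&0&[1,2]\\
\{1,3\}&0&[1/2,2]&0
\end{array}
\]
Average three ergodic measures with supports $\emptyset$, $\{1\}$ and $\{2\}$. The result has no positive invasion rate, so Hofbauer's condition fails. However, the table shows that
\[
\Psi(u)=2u_1+2u_2+15u_3+72\min\{u_1,u_2\}
\]
satisfies Assumption \ref{a:lip}. The system is persistent for every switching mechanism.

\subsection{Competitive Lotka--Volterra systems}
Let $f(\bx,k)=a(k)-B\bx$, where $B$ has nonnegative entries and nonzero principal minors. Let $Q$ be constant and irreducible, and let $\bar a$ be the mean of $a$ under its stationary law. If $\mu$ is ergodic with mean density $\bar\bx$, then $\lambda(\mu)=\bar a-B\bar\bx$ vanishes on $I_\mu$. So $\bar\bx$ is the unique equilibrium with support $I_\mu$ of the averaged equation $\dot x_i=x_i(\bar a-B\bx)_i$, and it has the same invasion rates as $\mu$.

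Suppose that the averaged equation satisfies the hypotheses of Theorem \ref{t:graph}. The invasion graph of the switched system is an induced subgraph of the graph of the averaged equation. Hence the switched system is persistent, whatever the number of species and the size of the fluctuations.

\subsection{The role of controllability}\label{s:nocontrol}
We show that Assumption \ref{a:doeb} cannot replace Assumption \ref{a:control} in Theorem \ref{t:iff}, even if all invasion rates of absent species are nonzero.

Take smooth bounded functions with $\phi_1=1$ on $[0,2]$, $\phi_1(3)=-2$, $\phi_2=1$ on $\{0\}\cup[2,\infty)$ and $\phi_2(1)=-2$. Let $w:\R_+^3\to[0,1]$ be smooth, zero exactly at $(0,0,1)$ and $(0,0,3)$, and equal to $1$ outside small neighborhoods of these points. Put
\[
f^0(\bx)=\big(\phi_1(x_3)-x_1,\ \phi_2(x_3)-x_2,\ (2-x_3)w(\bx)\big).
\]
Along a positive solution, $x_3$ is monotone and does not cross $2$, so one of $x_1,x_2$ tends to $1$. Then $x_3\to2$, and the solution tends to $\bx^*=(1,1,2)$. The Jacobian at $\bx^*$ is diagonal and negative, so a small closed ball $D$ around $\bx^*$ is forward invariant.

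Use four environments, with growth rates $f^0$ and $f^0+\chi e_k$ for $k=1,2,3$, and a constant irreducible $Q$. Here $\chi$ is smooth, supported in the interior of $D$, and positive at $\bx^*$. Assumption \ref{a:doeb} holds by (B1) and (B2). The process enters $D$ at a deterministic time and stays there, so Lemma \ref{l:small}(a) gives statement (c).

The measures in $\M$ sit at the boundary equilibria of $f^0$, and all rates of absent species are nonzero. At $(0,0,1)$ and $(0,0,3)$ the rates are $(1,-2,0)$ and $(-2,1,0)$. Their segments lead from $se_1$ to $2se_2$ and then to $4se_1$. Repeating this forever would make $\Psi$ negative, so Assumption \ref{a:lip} fails.

\section{Preliminary lemmas}\label{s:prep}

From now on $C$ denotes a constant that may change from line to line. By Assumption \ref{a:infty} there are $H>0$ and a set $K=\{|\bx|\le R_0\}\times\CN$ such that
\begin{equation}\label{e:LF}
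\Lom F\le\big(H\1_K-\gamma(1+|f|)\big)F .
\end{equation}
The first lemma records the usual consequences of this bound.

\begin{lm}\label{l:basic}
The process is defined for all times, and the following hold.
\begin{enumerate}
\item[(a)] $N(t)=F(Z(t))\exp\int_0^t\big(\gamma(1+|f|)-H\1_K\big)(Z(s))\,ds$ is a supermartingale, and
\begin{equation}\label{e:exp}
\E_ze^{\gamma\int_0^t|f(Z(s))|ds}\le F(z)e^{Ht},\qquad \E_z\int_0^t|f(Z(s))|\,ds\le\frac{\ln F(z)+Ht}{\gamma}.
\end{equation}
\item[(b)] $P_tF\le F+C$, and every stopping time $\tau$ with finite mean satisfies
\begin{equation}\label{e:stop}
\E_zF(Z(\tau))+\gamma\,\E_z\int_0^\tau \big(F(1+|f|)\big)(Z(s))\,ds\le F(z)+C\,\E_z\tau .
\end{equation}
\item[(c)] If $z_m\to z$ in $E$, the processes can be coupled so that, for each $t$, $Z^m(t)\to Z(t)$ in probability and $A^m(t)\to A(t)$ in $L^1$.
\end{enumerate}
\end{lm}

By (c) the semigroup is Feller, and the probability that $(Z(t),A(t))$ lies in a given open set is lower semicontinuous in $z$.

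We call a sequence $(z_m,\tau_m)$ \emph{admissible} if the points $z_m\in E^\circ$ stay in a bounded set and the $\tau_m$ are stopping times whose means $t_m=\E_{z_m}\tau_m$ are finite and tend to infinity. Its mean occupation measures are
\[
\Pi_m(\cdot)=\frac1{t_m}\E_{z_m}\int_0^{\tau_m}\1_{\{Z(s)\in\cdot\}}\,ds .
\]
For an ergodic $\mu$, a point $z\in E^{I_\mu}$ is \emph{$\mu$-typical} if $\E_z|A(t)/t-\lambda(\mu)|\to0$ and $\frac1t\int_0^tP_s(z,\cdot)\,ds\to\mu$ weakly.

\begin{lm}\label{l:inv}
\textup{(a)} The invariant probability measures satisfy $\int F(1+|f|)\,d\mu\le C$. They form a weakly compact set, on which $\lambda$ is continuous. If $\mu$ is ergodic, then $\mu$-almost every point is $\mu$-typical and $\lambda_i(\mu)=0$ for $i\in I_\mu$.

\textup{(b)} For an admissible sequence, $(\Pi_m)$ is tight and its limit points are invariant. The functions $|f|$ and $\ln F$ are uniformly integrable under $(\Pi_m)$.
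\end{lm}

The next lemma is the main tool. A nonlinear $\Psi$ need not decrease along the averaged velocity of a mixture of ergodic measures. The lemma shows that this does not matter, because on an intermediate time scale the process sees one ergodic measure at a time.

\begin{lm}\label{l:key}
Let $\Psi:\R_+^n\to\R$ be Lipschitz, and let $c_I$, $I\ne[n]$, be real numbers. Suppose that $\Psi$ decreases at rate $c_{I_\mu}$ along all $\mu$-segments, for each $\mu\in\M$. If $(z_m,\tau_m)$ is admissible and $\Pi_m\to\pi$ weakly, then
\[
\limsup_{m\to\infty}\frac1{t_m}\E_{z_m}\big[\Psi(Y(\tau_m))-\Psi(Y(0))\big]\le-\sum_{I\ne[n]}c_I\,\pi(E^I).
\]
\end{lm}

\begin{proof}
Put $c_{[n]}=0$. The hypothesis then holds for interior ergodic measures too, since their only segment is $(0,0)$. Let $\ell=\Lip\Psi$ and $\Psi_t=\Psi(Y(t))$, so that $|\Psi_t-\Psi_s|\le\ell\int_s^t|f(Z(v))|\,dv$. For $T\in\N$ define
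\[
D_T(z)=\E_z[\Psi_T-\Psi_0]\quad(z\in E^\circ),\qquad \bar D_T(z)=\limsup_{E^\circ\ni z'\to z}D_T(z')\quad(z\in E),
\]
where $z'=z$ is allowed. The function $\bar D_T$ is upper semicontinuous. By \eqref{e:exp},
\begin{equation}\label{e:Dbound}
|\bar D_T|\le\ell\gamma^{-1}(\ln F+HT).
\end{equation}

\emph{Step 1: blocks of length $T$.} For any $\tau\ge0$,
\[
T(\Psi_\tau-\Psi_0)-\int_0^\tau(\Psi_{s+T}-\Psi_s)\,ds=\int_0^T\big[(\Psi_\tau-\Psi_{\tau+s})+(\Psi_s-\Psi_0)\big]ds .
\]
Take $\tau=\tau_m$. By the strong Markov property, \eqref{e:exp}, Jensen's inequality and \eqref{e:stop}, the right side has expectation $O(\ln t_m)$. Since $\{s<\tau_m\}$ is $\F_s$-measurable, the integral on the left has expectation $t_m\int D_T\,d\Pi_m$. Upper semicontinuity, \eqref{e:Dbound} and Lemma \ref{l:inv}(b) give
\begin{equation}\label{e:blocks}
\limsup_{m\to\infty}\frac1{t_m}\E_{z_m}[\Psi_{\tau_m}-\Psi_0]\le\frac1T\int\bar D_T\,d\pi .
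\end{equation}

\emph{Step 2: one block.} Let $\mu$ be ergodic, $I=I_\mu$ and $z\in E^I$. For $z'\in E^\circ$, let $u$ be the vector $y(z')$ with its coordinates in $I$ replaced by $0$. If $z'$ is close to $z$, the other coordinates of $u$ are large, so $(u,u-T\lambda(\mu))$ is a $\mu$-segment. For the process started at $z'$ we have $Y_i(T)=(-\ln x_i'-A_i(T))^+$, and therefore
\[
|Y(0)-u|=\sum_{i\in I}y_i(z'),\qquad |Y(T)-(u-T\lambda(\mu))|\le\sum_{i\in I}y_i(z')+|A(T)-T\lambda(\mu)| .
\]
Letting $z'\to z$ and using Lemma \ref{l:basic}(c), we get
\[
\bar D_T(z)\le-c_IT+2\ell\sum_{i\in I}y_i(z)+\ell\,\E_z|A(T)-T\lambda(\mu)| .
\]
So $\limsup_T\bar D_T(z)/T\le-c_I$ at every $\mu$-typical point.

Hence the Borel set $\bigcup_I\{z\in E^I:\limsup_T\bar D_T(z)/T\le-c_I\}$ has full measure for every ergodic measure. By the ergodic decomposition it has full $\pi$-measure. Let $T\to\infty$ in \eqref{e:blocks}. Fatou's lemma applies by \eqref{e:Dbound} and gives the result.
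\end{proof}

The last lemma gathers standard consequences of the Doeblin condition.

\begin{lm}\label{l:small}
Suppose that Assumption \ref{a:doeb} holds.
\begin{enumerate}
\item[(a)] For each compact $B\subset E^\circ$ and all large $t$, there is $c>0$ with $P_t(z,\cdot)\ge c\,\xi$ for $z\in B$. There is at most one invariant probability measure $\pi^*$ on $E^\circ$, and $\xi\ll\pi^*$ if it exists.
\item[(b)] If $W$ is as in Theorem \ref{t:iff}(b), then $\pi^*$ exists and integrates $W$, and $\|P_t(z,\cdot)-\pi^*\|_{\TV}\le Ce^{-at}W(z)$ for some $a>0$.
\item[(c)] Suppose that $\pi^*$ exists and that $\sup_B\limsup_tP_t(z,B)=1$ for every $z\in E^\circ$, where $B$ ranges over compact subsets of $E^\circ$. Then $\|P_t(z,\cdot)-\pi^*\|_{\TV}\to0$ for all $z\in E^\circ$, and the last assertion of Theorem \ref{t:pers} holds.
\end{enumerate}
\end{lm}

\section{Persistence}\label{s:perm}

We first prove Theorem \ref{t:pers}. Lemma \ref{l:key} gives $\ln V$ a negative drift on the part of $K$ near the boundary. A Taylor expansion turns this into a contraction for a small power of $V$, and \eqref{e:LF} brings the process back to $K$. We then construct $\Psi$ from an acyclic invasion graph.

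\subsection{The drift inequality}
Let $\Lambda=\sup_{\mu\in\M}|\lambda(\mu)|$. Choose $b_1,b_2>0$ with $b_2\Lambda\le b_1/2$ and $b_1\Lip\Psi+b_2\le\gamma$. Then $\Phi=b_1\Psi+b_2|\cdot|$ is $\gamma$-Lipschitz, and it decreases at rate $c=b_1/2$ along all segments of measures in $\M$. The function $V=Fe^{\Phi(y)}$ has compact sublevel sets in $E^\circ$.

The process $\Phi(Y(t))-\gamma\int_0^t|f(Z(s))|\,ds$ is nonincreasing. By Lemma \ref{l:basic}(a) and Jensen's inequality, for $\theta\in(0,1]$,
\begin{equation}\label{e:super}
V^\theta(Z(t))\exp\Big(\theta\int_0^t(\gamma-H\1_K(Z(s)))\,ds\Big)\ \text{ is a supermartingale.}
\end{equation}
In particular $P_tV^\theta\le e^{\theta Ht}V^\theta$. Put $\zeta_T=\ln V(Z(T))-\ln V(Z(0))$.

\begin{lm}\label{l:log}
There is $T_0>0$ such that $\E_z\zeta_T\le-cT/2$ whenever $T\ge T_0$, $z\in K\cap E^\circ$ and $|y(z)|\ge T^2$.
\end{lm}

\begin{proof}
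Otherwise the inequality fails along an admissible sequence $(z_m,t_m)$ with deterministic $t_m$ and $|y(z_m)|\ge t_m^2$. Pass to a subsequence with $\Pi_m\to\pi$. By \eqref{e:exp} and Markov's inequality, $|Y|$ stays above $t_m^2/2$ on $[0,t_m]$ with probability tending to $1$. So $\pi(E^\circ)=0$. Lemma \ref{l:key} gives
\[
\limsup_m t_m^{-1}\E_{z_m}[\Phi(Y(t_m))-\Phi(Y(0))]\le-c .
\]
Also $0\le\E_{z_m}\ln F(Z(t_m))\le\ln(F(z_m)+C)$ is bounded. Thus $\limsup_mt_m^{-1}\E_{z_m}\zeta_{t_m}\le-c$, a contradiction.
\end{proof}

Fix $s_1>HT_0/\gamma$ and put $T_1=T_0+s_1$.

\begin{prop}\label{p:local}
There are $\theta,\kappa_0\in(0,1)$ and $C_0$ such that $P_TV^\theta(z)\le\kappa_0V^\theta(z)+C_0$ for all $z\in K\cap E^\circ$ and $T\in[T_0,T_1]$.
\end{prop}

\begin{proof}
We have $\E_ze^{\zeta_T}\le e^{HT}$. Since $\zeta_T\ge-\ln F(z)-\gamma\int_0^T|f(Z(s))|\,ds$, \eqref{e:exp} gives $\E_ze^{-\zeta_T}\le F(z)^2e^{HT}$. So $\E_ze^{|\zeta_T|}$ is bounded for the $z$ and $T$ considered. For $\theta\le1/2$ we have $e^{\theta\zeta}\le1+\theta\zeta+C\theta^2e^{|\zeta|}$. If $|y(z)|\ge T_1^2$, Lemma \ref{l:log} yields
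\[
\E_ze^{\theta\zeta_T}\le1-\theta cT_0/2+C\theta^2\le1-\theta cT_0/4=:\kappa_0
\]
for a fixed small $\theta$. On the rest of $K\cap E^\circ$ the function $V$ is bounded, hence so is $P_TV^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pers}]
Let $\sigma$ be the hitting time of $K$. On $\{\sigma\le s_1\}$, apply Proposition \ref{p:local} at time $\sigma$. On $\{\sigma>s_1\}$, apply $P_{T_0}V^\theta\le e^{\theta HT_0}V^\theta$ at time $s_1$. With $\kappa=\max\{\kappa_0,e^{\theta(HT_0-\gamma s_1)}\}<1$, we obtain from \eqref{e:super} that
\[
P_{T_1}V^\theta(z)\le\kappa\,\E_z\big[e^{\theta\gamma(\sigma\wedge s_1)}V^\theta(Z(\sigma\wedge s_1))\big]+C_0\le\kappa V^\theta(z)+C_0
\]
for all $z\in E^\circ$. Iterating, and using $P_tV^\theta\le e^{\theta Ht}V^\theta$ for the remaining time, gives \eqref{e:drift}. Since $V\ge(\min_ix_i)^{-b_2}$, Markov's inequality gives persistence in probability.

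Next let $W=V^{\theta/2}$. By \eqref{e:drift} and Jensen's inequality, $P_tW\le C(e^{-at/2}W+1)$. Fix $T$ with $P_TW\le\frac12W+C$. The variables $W_j=W(Z(jT))$ and $W_j'=\int_{jT}^{(j+1)T}W(Z(s))\,ds$ are bounded in $L^2(\PP_z)$ by \eqref{e:drift}. Moreover
\[
\E[W_{j+1}\mid\F_{jT}]\le\tfrac12W_j+C,\qquad \E[W_j'\mid\F_{jT}]\le CW_j .
\]
The strong law for martingales with increments bounded in $L^2$ gives first $\limsup_m\frac1m\sum_{j<m}W_j\le2C$, and then $\limsup_t\frac1t\int_0^tW(Z(s))\,ds\le C$, almost surely. These constants do not depend on $z$, so almost sure persistence follows.

The remaining assertions follow from Lemma \ref{l:small}(b) and (c).
\end{proof}

\subsection{Acyclic invasion graphs}
The construction of $\Psi$ is finite dimensional. A \emph{scheme} is a list $I_1,\dots,I_m$ of distinct subsets of $[n]$, together with the following data. Each $I$ in the list has a partition $[n]\setminus I=I^+\sqcup I^-$. It also has a bounded set of vectors $\lambda$ that vanish on $I$ and satisfy $\lambda_j\ge\delta$ on $I^+$ and $\lambda_j\le-\delta$ on $I^-$, for a fixed $\delta>0$. These data define $I$-segments and edges as before. We require that there be no edge $I_l\to I_k$ with $l>k$.

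Replacing every $\lambda$ by $-\lambda$ exchanges $I^+$ and $I^-$, and it reverses all segments and all edges. After reversing the list as well, we get another scheme, which we call the \emph{reversed scheme}.

\begin{lm}\label{l:comb}
Consider a scheme, a set $D\subset[n]$, and $s\le m$ such that $I_k^+\cap D\ne\emptyset$ for all $k\le s$. There is a piecewise linear Lipschitz function $\Psi\ge0$ on $\R_+^n$ that vanishes on $\{u:u_i=0\text{ for }i\in D\}$, decreases at rate $1$ along $I_k$-segments for $k\le s$, and does not increase along $I_k$-segments for $k>s$.
\end{lm}

\begin{proof}
We use induction on $m$, for all schemes at once. If $s=0$, take $\Psi=0$. Otherwise let $I=I_1$, and let $\mathcal G$ be the list of those $J\in\{I_2,\dots,I_m\}$ that are disjoint from $I^+$.

If $J\in\mathcal G$, then $J\setminus I\subset I^-$. There is no edge $J\to I$, so $I\setminus J\not\subset J^+$. This means that $J^-\cap I\ne\emptyset$. Apply the induction hypothesis to the reversal of $\mathcal G$, with $I$ in the role of $D$ and $s=|\mathcal G|$. We get $g\ge0$ that vanishes when $u_i=0$ for all $i\in I$, and that \emph{increases} at rate $1$ along $J$-segments for $J\in\mathcal G$. Let $\Lambda$ bound $|\lambda|$ over the scheme, and put
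\[
\Psi_1(u)=\Big(\min_{j\in I^+}u_j-\Lambda g(u)\Big)^+ .
\]
Along an $I$-segment $g$ vanishes, so $\Psi_1$ decreases at rate $\delta$. Along a $J$-segment with $J\in\mathcal G$, the minimum increases at rate at most $\Lambda$, so $\Psi_1$ does not increase. Every other $J$ meets $I^+$, so $\Psi_1$ vanishes along its segments. Also $\Psi_1(u)=0$ if $u$ vanishes on $D$, because $D$ meets $I^+$.

Let $\Psi_2$ be given by the induction hypothesis for $I_2,\dots,I_m$, the set $D$ and the index $s-1$. Then $\Psi=\Psi_2+\delta^{-1}(1+\Lambda\Lip\Psi_2)\Psi_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Order $\Se$ so that every edge goes forward. We claim that for each $I\in\Se$ and $j\notin I$,
\begin{equation}\label{e:unif}
\inf\{|\lambda_j(\mu)|:\mu\in\M,\ I_\mu=I\}>0 .
\end{equation}
Given the claim, $\Se$ is a scheme, and Lemma \ref{l:comb} with $D=[n]$ and $s=|\Se|$ proves the theorem.

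The claim is clear when $\M$ is finite. In general we use induction on $|I|$. Suppose that $I_{\mu_m}=I$ and $\lambda_j(\mu_m)\to0$. By Lemma \ref{l:inv} we may assume that $\mu_m\to\pi$, where $\pi$ is invariant and $\lambda_j(\pi)=0$. It suffices to show that $\pi(E^I)=1$, for then \eqref{e:signs} and the ergodic decomposition give $\lambda_j(\pi)\ne0$. This is clear for $I=\emptyset$.

For $I\ne\emptyset$, work with the subsystem formed by the species in $I$. By induction, the communities $J\subsetneq I$ form a scheme for it. If $J$ precedes $I$, there is no edge $I\to J$, so $J^+\cap I\ne\emptyset$. If $J$ follows $I$, there is no edge $J\to I$, so $J^-\cap I\ne\emptyset$. Apply Lemma \ref{l:comb} with $D=I$ to this scheme, for the communities that precede $I$. Apply it also to the reversed scheme, for those that follow $I$. The first function minus the second is a Lipschitz function $\Psi$ on $\R_+^I$ that decreases at rate $1$ along the segments of every $J\subsetneq I$.

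By tightness there are $\mu_m$-typical points $z_m$ in a bounded set. Choose deterministic $t_m\to\infty$ so large that $\Pi_m\to\pi$ and $t_m^{-1}\E_{z_m}\sum_{i\in I}|A_i(t_m)|\to0$. The left side in Lemma \ref{l:key} is then $0$. Hence $\sum_{J\subsetneq I}\pi(E^J)=0$, as required.
\end{proof}

\section{Necessity of the criterion}\label{s:nec}

Exponential convergence produces an abstract Lyapunov function $W$. Controllability forces $\ln W$ to be Lipschitz in the depths, up to a bounded error. Viewed on a large scale, $\ln W$ will become the function $\Psi$.

Assumption \ref{a:control} holds throughout this section. For $R>0$ and $u\in\R_+^n$ put
\[
O(u)=\Big\{z\in E^\circ:\sum_i|\ln x_i+R+1+u_i|<1\Big\}.
\]
Points of $O(u)$ satisfy $\max_ix_i<e^{-R}$ and $|y(z)-u|\le n(R+1)+1$.

\begin{lm}\label{l:steer}
There are $R,p>0$ and $t_1\in\N$ with the following properties.
\begin{enumerate}
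\item[(a)] $P_{t_1}(z,O(u'))\ge p$ whenever $z\in O(u)$ and $|u-u'|\le1$.
\item[(b)] For each $I\subset[n]$, every nonempty relatively open subset of $\{z\in E^I:\max_ix_i<e^{-R}\}$ is accessible from every point of $E^I$. The process on $E^I$ satisfies Assumption \ref{a:doeb}.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $R,\delta>0$ such that $\Conv\{f(\bx,k):k\in\CN\}$ contains $\{|w|\le\delta\}$ whenever $\max_ix_i\le e^{-R}$. Fix an integer $t_1\ge2/\delta$.

At $\bx=0$ the environment is an irreducible Markov chain. With positive probability, the fractions of $[0,t_1]$ that it spends in the various states are close to any prescribed probability vector. So $\PP_{(0,k)}\{|A(t_1)-w|<1\}>0$ for $|w|\le2$. This probability is lower semicontinuous in $(z,w)$. After increasing $R$, it is therefore at least some $p>0$ for all $z$ with $\max_ix_i\le e^{-R}$ and all $|w|\le2$. Taking $w_i=-\ln x_i-R-1-u_i'$ gives (a).

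For (b), a controlled path leads from any point of $E^I$ into the set $\{\max_ix_i<e^{-R}\}$. Inside this set, every straight line in the coordinates $(\ln x_i)_{i\in I}$, run at speed $\delta$, is a controlled path. Accessibility follows from (B1) and the irreducibility of $Q$. At these points the differences $G^k-G^l$ span $\R^I$, so (B2) applies. The case $I=\emptyset$ is that of a finite irreducible chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Theorem \ref{t:pers} shows that (a) implies (b). Lemmas \ref{l:steer}(b) and \ref{l:small}(b) show that (b) implies (c).

Assume (c). The chain $(Z(m))_{m\in\N}$ is then irreducible, aperiodic and geometrically ergodic, with invariant law $\pi^*$. By \cite[Proposition 2.1]{RR97}, such a chain is $W$-uniformly ergodic for some measurable $W:E^\circ\to[1,\infty]$ with $\int W\,d\pi^*<\infty$. That is, $|P_m\varphi(z)-\int\varphi\,d\pi^*|\le Ce^{-am}W(z)$ for all $|\varphi|\le W$, with a possibly smaller $a>0$. In particular, for some $C_1$,
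\begin{equation}\label{e:W}
P_mW\le C_1(e^{-am}W+1),\qquad\|P_m(z,\cdot)-\pi^*\|_{\TV}\le C_1e^{-am}W(z).
\end{equation}
Define $v(u)=\inf_{z\in O(u)}\ln W(z)\in[0,\infty]$.

\emph{Step 1: $v$ is Lipschitz up to a constant.} Let $m=\lfloor|u-u'|\rfloor+1$. For $z\in O(u)$, Lemma \ref{l:steer}(a) and \eqref{e:W} give $2C_1W(z)\ge P_{mt_1}W(z)\ge p^me^{v(u')}$. Hence
\begin{equation}\label{e:coarse}
v(u')\le v(u)+C(1+|u-u'|).
\end{equation}

\emph{Step 2: comparison with $W$.} For each $R_1$ there is $C(R_1)$ such that
\begin{equation}\label{e:compare}
\ln W(z)\ge v(y(z))-C(R_1)\qquad\text{for }z\in E^\circ,\ |\bx|\le R_1 .
\end{equation}
Indeed, by Assumption \ref{a:control}(ii) and (B1), each $z\in E$ has an integer $m$ and a number $L$ for which the event $\{\max_iX_i(m)<e^{-R-1},\ |A(m)|<L\}$ has positive probability. By lower semicontinuity and compactness, finitely many pairs $(m,L)$ serve all $z$ with $|\bx|\le R_1$, with a uniform lower bound on the probability. If $z\in E^\circ$, then on this event $Z(m)\in O(u')$ for some $u'$ at a bounded distance from $y(z)$. Now \eqref{e:compare} follows from $P_mW\le2C_1W$ and \eqref{e:coarse}.

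Since $W$ is finite somewhere, \eqref{e:compare} and \eqref{e:coarse} show that $v$ is finite everywhere.

\emph{Step 3: $v(u)\to\infty$ as $|u|\to\infty$.} Take a compact $B\subset E^\circ$ with $\pi^*(B)\ge1/2$. For fixed $m$, \eqref{e:exp} shows that $\sup_{z\in O(u)}P_m(z,B)\to0$ as $|u|\to\infty$. By \eqref{e:W}, $\liminf_{|u|\to\infty}e^{v(u)}\ge e^{am}/(2C_1)$, and $m$ is arbitrary.

\emph{Step 4: $v$ decreases along deep segments.} Fix $\mu\in\M$ and write $I=I_\mu$, $\lambda=\lambda(\mu)$. We show that there are $T\in\N$ and $L\ge T|\lambda|$ such that
\begin{equation}\label{e:vdec}
v(u-T\lambda)\le v(u)-aT/2\qquad\text{if }u_i=0\text{ for }i\in I\text{ and }u_i\ge L\text{ for }i\notin I .
\end{equation}
Let $B=\{z\in E^I:\sum_{i\in I}|\ln x_i+R+1|\le1\}$, a compact subset of $E^I$. Apply Lemma \ref{l:small}(a) to the process on $E^I$. We get $t_2$ and a measure $\xi'\ll\mu$, of mass $4p_1>0$, with $P_{t_2}(z,\cdot)\ge\xi'$ for $z\in B$. By Lemma \ref{l:basic}(b), choose $R_1$ with $\PP_z\{|\BX(T)|\ge R_1\}\le p_1$ for all $z\in B$ and all $T$.

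Let $\eps>0$. Almost every point for $\xi'$ is $\mu$-typical, and $A(t_2)$ is bounded in $L^1$ uniformly on $B$. So for all large $T$,
\[
\PP_z\{|\BX(T)|<R_1,\ |A(T)-T\lambda|<\eps T\}\ge2p_1,\qquad z\in B .
\]
For each such $T$, this probability is at least $p_1$ on a neighborhood of $B$ in $E$. If $L$ is large, that neighborhood contains $O(u)$ for every $u$ in \eqref{e:vdec}. On the event above, the process started in $O(u)$ satisfies $|Y(T)-(u-T\lambda)|\le\eps T+C$. By \eqref{e:W}, \eqref{e:compare} and \eqref{e:coarse},
\[
C_1\big(e^{-aT}W(z)+1\big)\ge p_1\exp\big(v(u-T\lambda)-C_2(1+\eps T)\big),\qquad z\in O(u),
\]
where $C_2$ does not depend on $\eps$, $T$ or $L$.

Take $\eps=a/(4C_2)$. Then take $T$ so large that, in addition, $aT/4\ge C_2+\ln(2C_1/p_1)$. Finally, use Step 3 to increase $L$ until the right side is at least $2C_1$. We obtain $\ln W(z)\ge v(u-T\lambda)+aT/2$ on $O(u)$, which is \eqref{e:vdec}.

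\emph{Step 5: rescaling.} Put
\[
\Psi(u)=\frac2a\limsup_{s\to\infty}\frac{v(su)}s .
\]
This function is nonnegative. By \eqref{e:coarse} it is finite and Lipschitz. Let $(u,u')$ be a $\mu$-segment of duration $t$ with $u_i,u_i'>0$ for all $i\notin I_\mu$. For large $s$, we can apply \eqref{e:vdec} $\lfloor st/T\rfloor$ times along the segment from $su$ to $su'$. Using \eqref{e:coarse} for the remainder, we get $v(su')\le v(su)-ast/2+O(1)$. Thus $\Psi(u')\le\Psi(u)-t$. Every $\mu$-segment is a limit of segments of this kind, so (a) holds.
\end{proof}

\section{Persistence and extinction with the same invasion rates}\label{s:ext}

In the example below, an invasion of the community $\{1,2\}$ eliminates either species 1 or species 2. Both outcomes lead back to $\{1,2\}$. One route halves the depth of the next invader and the other doubles it. The invasion rates describe the two routes, but they say nothing about which one is likely. We control this choice by a term that vanishes on the supports of all boundary ergodic measures.

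\subsection{The model}
Let $\CN=\{-1,3\}^4$, and let the coordinates $r_i(t)$ flip independently at rate $1$. We call a solution of $\dot x=x(r_i(t)-x)$ a \emph{free} species. This one-species system has invasion rate $1$ at the origin and satisfies Assumption \ref{a:control}. By Lemma \ref{l:steer} and Theorem \ref{t:pers}, it converges in total variation, from every positive point, to a unique positive invariant law $\nu$. The interval $(1,3)$ is accessible, so $\nu\{x>1\}>0$.

Choose a smooth, bounded, nondecreasing function $g$ with $g=0$ on $[0,1]$, $g>0$ on $(1,\infty)$ and $\int g\,d\nu=1$. For $M\ge1$ and $\alpha_1,\alpha_2>0$ put
\begin{equation}\label{e:four}
\begin{aligned}
f_1&=k_1-x_1-2g(x_2)g(x_3),\\
f_2&=k_2-x_2-2g(x_1)g(x_3)-Mx_2\,g(Mx_1)g(2x_3),\\
f_3&=k_3-x_3-\big[(1+\alpha_1)g(x_1)+(1+\alpha_2)g(x_2)\big]g(x_4),\\
f_4&=k_4-x_4-2g(x_1)g(x_2).
\end{aligned}
\end{equation}
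Assumption \ref{a:infty} holds with $F=1+|\bx|$. Assumption \ref{a:control} holds because $f_i(\bx,k)\le f_i(0,k)=k_i$. Every trajectory enters the cube $[0,4]^4$ by time $1$ and stays there, so we work in this cube. We abbreviate $\{i,j\}$ to $ij$.

On a face with $|I|\le2$, the species present are free and independent. So $E^I$ carries exactly one invariant probability measure $\mu_I$, which is a product. If $|I|\le1$ or $I=34$, then $\lambda_j(\mu_I)=1$ for all $j\notin I$. The remaining rates are
\begin{equation}\label{e:rates}
\begin{gathered}
\lambda(\mu_{12})=(0,0,1,-1),\qquad\lambda(\mu_{13})=(0,-1,0,1),\qquad\lambda(\mu_{23})=(-1,0,0,1),\\
\lambda(\mu_{14})=(0,1,-\alpha_1,0),\qquad\lambda(\mu_{24})=(1,0,-\alpha_2,0).
\end{gathered}
\end{equation}

\begin{lm}\label{l:local}
Let $\lambda_l(\mu_{ij})<0$ and $\eta>0$, and consider the process on $E^{\{i,j,l\}}$. The probability that $X_l(t)\to0$ and that $X_i,X_j$ are free for all time tends to $1$ as $x_l\to0$. The convergence is uniform over $x_i,x_j\ge\eta$. For $l=2$ it is also uniform in $M$.

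No face with three species carries an invariant probability measure.
\end{lm}

\begin{proof}
By \eqref{e:four}, $X_i$ and $X_j$ are free as long as $X_l\le1/M$. When $l=2$ it is enough that $X_l\le1$. Up to the first time this bound fails, they dominate the free species $\hat X_i,\hat X_j$ started at $\eta$, and so
\[
\ln X_l(t)\le\ln x_l+\int_0^t\big(r_l(s)-\beta g(\hat X_i(s))g(\hat X_j(s))\big)\,ds,\qquad\beta=1-\lambda_l(\mu_{ij})>1 .
\]
The integral divided by $t$ tends almost surely to $1-\beta<0$. So the integral tends to $-\infty$ and has a finite supremum. This proves the first assertion.

Every triple of species contains a pair $ij$ and a third species $l$ with $\lambda_l(\mu_{ij})<0$. By Lemma \ref{l:steer}(b) and the first assertion, $X_l(t)\to0$ with positive probability from every point of that face. This is impossible for a stationary process on the face.
\end{proof}

Thus $\M=\{\mu_I:|I|\le2\}$.

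\subsection{The choice between the two routes}
For $z\in E^{\{1,2,3\}}$ let $h(z)=\PP_z\{X_2(t)\not\to0\}$. This function is harmonic for the process on that face, and it does not depend on $\alpha_1,\alpha_2$. Extend it to $E^\circ$ by ignoring $x_4$. By Lemma \ref{l:local},
\begin{equation}\label{e:hlim}
h(z')\to0\ \text{ as }z'\to z\in E^{13},\qquad h(z')\to1\ \text{ as }z'\to z\in E^{23}.
\end{equation}

\begin{lm}\label{l:scatter}
For each $\eps>0$ and all large $M$, we have $\limsup_{z'\to z}h(z')\le\eps$ at every $z\in E^{12}$.
\end{lm}

\begin{proof}
Choose $\eta\le1/2$ with $\nu\{x<2\eta\}\le\eps/2$, and let $s=\min\{\eps/4,1/8\}$. On the face $x_4=0$, species 3 is free. Let $\sigma$ be the first time at which $X_3=1/2$. It is finite, it is independent of $r_1$, and it tends to infinity as $x_3'\to0$. Before $\sigma$, species 1 is free. It dominates the free species started at $x_1/2$, whose law converges to $\nu$. Hence
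\[
\limsup_{z'\to z}\PP_{z'}\{X_1(\sigma)<2\eta\}\le\eps/2 .
\]
The time $\sigma$ is predictable, so almost surely $r_3(\sigma)=r_3(\sigma-)=3$. With probability at least $1-\eps/4$, $r_3$ does not flip during $[\sigma,\sigma+s]$.

Suppose that $X_1(\sigma)\ge2\eta$ and that there is no flip. On $(\sigma,\sigma+s]$, $X_3$ then follows a fixed path with values in $(1/2,1)$. So $X_1$ remains free, and $X_1\ge2\eta e^{-5s}\ge\eta$. By \eqref{e:four},
\[
\frac d{dt}\frac1{X_2}\ge-\frac3{X_2}+Mg(M\eta)g(2X_3).
\]
Hence $X_2(\sigma+s)\le C/(Mg(M\eta))$, where $C$ depends only on $s$. This bound tends to $0$ as $M\to\infty$. Lemma \ref{l:local} with $l=2$ gives $h(Z(\sigma+s))\le\eps/4$ for all large $M$. The strong Markov property completes the proof.
\end{proof}

Let $C_4$ be the maximum of $|f_4|$ on the cube; it does not depend on $M$. From now on fix $M$ so that Lemma \ref{l:scatter} holds with $\eps=1/(8C_4)$. The next proposition shows that the route through the community $23$ takes little time.

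\begin{prop}\label{p:flux}
Let $(z_m,\tau_m)$ be admissible, with $\tau_m$ integer valued and with $y_1(z_m)$, $y_2(z_m)$, $y_4(z_m)$ bounded. Suppose that $\Pi_m\to\pi$, and put $w_I=\pi(E^I)$. Then $w_I=0$ unless $I\in\{12,13,23,14,24\}$ or $I=[4]$. Moreover $w_{23}\le w_{12}/8$, and
\begin{equation}\label{e:balance}
\lambda(\pi)=\big(w_{24}-w_{23},\ w_{14}-w_{13},\ w_{12}-\alpha_1w_{14}-\alpha_2w_{24},\ w_{13}+w_{23}-w_{12}\big).
\end{equation}
\end{prop}

\begin{proof}
For $J=\{1\}$, $\{2\}$ or $\{3,4\}$, let $\Psi(u)=\min_{j\notin J}u_j$. This function decreases at rate $1$ along $\mu_I$-segments with $I\subset J$, and it vanishes along all other segments. It is nonnegative, and $\Psi(y(z_m))$ is bounded. Lemma \ref{l:key} gives $w_I=0$ for $I\subset J$. Together with Lemma \ref{l:local}, this proves the first assertion. Invariant measures on $E^\circ$ have $\lambda=0$, so \eqref{e:balance} follows from \eqref{e:rates}.

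Fix $L\ge1$. Put $U(t)=(-\ln X_4(t)-L)^+$, $h_t=h(Z(t))$ and $\varphi=hf_4\1_{\{x_4<e^{-L}\}}$. If $U(s)>0$, then $X_4\le1$ throughout $[s,s+1/3]$, since $f_4\le3$. During that time the first three species evolve exactly as on the face $x_4=0$. Hence $\E[h_t\mid\F_s]=h_s$ on $\{U(s)>0\}$ whenever $0\le t-s\le1/3$. For such $s,t$ write
\[
U(t)h_t-U(s)h_s=U(s)(h_t-h_s)-\int_s^th_t\,f_4(Z(v))\1_{\{U(v)>0\}}\,dv .
\]
Conditioning the first term on $\F_s$ and the integrand on $\F_v$, we see that
\[
U(t)h_t+\int_0^t\varphi(Z(v))\,dv
\]
is a martingale. Its absolute value is at most $C(1+t)$, so optional stopping applies at $\tau_m$. Since $Uh\ge0$ and $U(0)$ is bounded, we get $\limsup_m\int\varphi\,d\Pi_m\le0$.

Let $\underline\varphi$ be the lower semicontinuous envelope of $\varphi$ on the closed cube. Then $\int\underline\varphi\,d\pi\le0$. By \eqref{e:hlim} and Lemma \ref{l:scatter}, $\underline\varphi=f_4$ on $E^{23}$, $\underline\varphi=0$ on $E^{13}$, and $\underline\varphi\ge-1/8$ on $E^{12}$. It vanishes on $\{x_4>e^{-L}\}$ and is at least $-C_4$ everywhere. As $\lambda_4(\mu_{23})=1$, we obtain
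\[
w_{23}-w_{12}/8-C_4\,\pi\{0<x_4\le e^{-L}\}\le0 .
\]
Now let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}
The first system is \eqref{e:four} with $(\alpha_1,\alpha_2)=(1/2,2)$. The second is \eqref{e:four} with $(\alpha_1,\alpha_2)=(2,1/2)$, after exchanging the labels 1 and 2. They differ only in the terms containing $M$, which vanish when $x_1x_2x_3=0$. Since $\M=\{\mu_I:|I|\le2\}$ for both, this proves (i).

\emph{The first system.} Take $z_m=z\in E^\circ$ and $\tau_m=m$, and let $\pi$ be a limit point of $(\Pi_m)$. Since $\ln X_i$ is bounded above, every coordinate of $\lambda(\pi)$ is at most $0$. Proposition \ref{p:flux} gives
\[
w_{12}\le\tfrac12w_{14}+2w_{24}\le\tfrac12w_{13}+2w_{23}\le\big(\tfrac12+\tfrac14\big)w_{12}.
\]
So $w_{12}=0$, and \eqref{e:balance} then forces $w_{13}=w_{23}=w_{14}=w_{24}=0$. Thus $\pi(E^\circ)=1$.

This verifies the hypotheses of Lemma \ref{l:small}(c). We obtain convergence in total variation and the law of large numbers from every point of $E^\circ$, and hence both forms of persistence.

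On the other hand, segments of $\mu_{12}$, $\mu_{23}$ and $\mu_{24}$, each of duration $s$, lead from $se_3$ to $se_4$, then to $se_1$, and then to $2se_3$. A function as in Assumption \ref{a:lip} would satisfy $\Psi(2se_3)\le\Psi(se_3)-3s$ for all $s>0$. This is impossible for $\Psi\ge0$. By Theorem \ref{t:iff}, statement (c) fails. This proves (ii).

\emph{The second system.} We use the labels of \eqref{e:four}, so that $\alpha_1=2$. Suppose that there is an invariant probability measure $\pi^*$ on $E^\circ$. Let $\tau_m$ be the first positive integer time at which $|Y|\le\sqrt m$.

The chain $(Z(j))_{j\in\N}$ is irreducible by Lemma \ref{l:small}(a). For an irreducible chain with an invariant probability measure, a set of positive measure has finite mean hitting time from almost every point \cite[Section 11.1]{MT09}. The set $O(me_3)$ is accessible, so it has positive $\pi^*$-measure. For large $m$ we can therefore choose $z_m\in O(me_3)$ with $t_m=\E_{z_m}\tau_m<\infty$.

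Since $f$ is bounded on the cube, $\tau_m\ge cm$ for some $c>0$ and all large $m$. So the sequence is admissible. Pass to a subsequence along which $\Pi_m\to\pi$ and $m/t_m\to\ell\ge0$. Before time $\tau_m$ we have $|Y|\ge\sqrt m-C$, so $\pi(E^\circ)=0$. Also $A(\tau_m)=me_3+O(\sqrt m)$, and so
\[
\lambda(\pi)=\lim_mt_m^{-1}\E_{z_m}A(\tau_m)=\ell e_3 .
\]
Proposition \ref{p:flux} now gives
\[
w_{14}=w_{13}=w_{12}-w_{23}\ge\tfrac78w_{12},\qquad w_{12}\ge2w_{14}\ge\tfrac74w_{12}.
\]
Again $w_{12}=0$, and all the other $w_I$ vanish by \eqref{e:balance}. This contradicts $\pi(E)=1$.

So no invariant probability measure charges $E^\circ$. By Lemma \ref{l:inv}(b), every limit point of $\frac1t\int_0^tP_s(z,\cdot)\,ds$ gives mass zero to the closed set $\{\min_ix_i\ge\delta\}$. This proves (iii).\qed

\appendix

\section{Proofs of the lemmas in Section \ref{s:prep}}\label{a:prep}

\begin{proof}[Proof of Lemma \ref{l:basic}]
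The coefficients are bounded on bounded sets, so the process is defined until $\BX$ leaves any given ball. By Dynkin's formula and \eqref{e:LF}, $N$ stopped at that time is a supermartingale. Hence
\begin{equation}\label{e:exit}
\PP_z\Big\{\sup_{s\le t}F(Z(s))\ge L\Big\}\le F(z)e^{Ht}/L,
\end{equation}
which excludes explosion. Fatou's lemma removes the stopping. The bounds \eqref{e:exp} follow from $F\ge1$ and Jensen's inequality. Part (b) follows in the same way from $\Lom F\le C-\gamma F(1+|f|)$.

For (c), \eqref{e:exit} lets us assume that the processes stay in a fixed ball up to time $t$. Generate their jumps by thinning one Poisson process, using the same uniform marks. While the environments agree, Gronwall's inequality gives $|\BX^m-\BX|\le C|\bx_m-\bx|$. The rates $q_{kl}$ are uniformly continuous on the ball, so the probability that the environments separate before time $t$ tends to $0$. This gives convergence in probability, and \eqref{e:exp} gives the uniform integrability of $A^m(t)$.
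\end{proof}

\begin{proof}[Proof of Lemma \ref{l:inv}]
Let $G=F(1+|f|)$. By invariance and \eqref{e:stop},
\[
\int G\wedge L\,d\mu=\int\frac1t\int_0^tP_s(G\wedge L)\,ds\,d\mu\le\int\min\{L,C(1+F/t)\}\,d\mu .
\]
Letting $t\to\infty$ and then $L\to\infty$ gives $\int G\,d\mu\le C$. Likewise \eqref{e:stop} gives $\sup_m\int G\,d\Pi_m<\infty$. Since $F\to\infty$, both families are tight, and $|f|$ and $\ln F$ are uniformly integrable. By the Feller property, limits of invariant measures are invariant. So are the limits of $(\Pi_m)$, because
\[
\Big|\int(P_s\varphi-\varphi)\,d\Pi_m\Big|\le2s\|\varphi\|_\infty/t_m
\]
for bounded continuous $\varphi$.

Let $\mu$ be ergodic. For $\mu$-almost every $z$, Birkhoff's theorem gives $\PP_z$-almost sure convergence of the occupation measures to $\mu$ and of $A(t)/t$ to $\lambda(\mu)$. By \eqref{e:exp} and Jensen's inequality, $\E_ze^{\gamma|A(t)|/t}\le F(z)e^H$ for $t\ge1$. So the second convergence also holds in $L^1$, and $z$ is typical. For $i\in I_\mu$, the variables $A_i(t)=\ln X_i(t)-\ln X_i(0)$ are tight under $\PP_\mu$, so $\lambda_i(\mu)=0$.
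\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
(a) The quantity $P_s(z,U)$ is lower semicontinuous in $z$ and in $s$. By accessibility, $\xi P_s(U)>0$ for all $s$ in some open interval $J$. If $P_t\ge c\,\xi$ on $U$, then $P_{t+s+t_0}\ge c\,\xi P_s(U)\,\xi$ on $U$. Finite sums of elements of $J+t_0$ cover all large times, so the minorization holds on $U$ for all large $t$. Now cover $B$ by finitely many open sets, on each of which some $P_s(\cdot,U)$ is bounded below. This proves the first assertion. Every invariant probability measure on $E^\circ$ therefore dominates a multiple of $\xi$. Distinct ergodic measures are mutually singular, so there is at most one.

(b) For all $m$ we have $P_{mT}W\le\kappa W+C/(1-\kappa)$. Fix $L>2C/(1-\kappa)^2$. By (a), for large $m$ the kernel $P_{mT}$ dominates a fixed nonzero measure on $\{W\le L\}$. These are the hypotheses of Harris' theorem \cite{HM11}. It gives a unique $P_{mT}$-invariant law $\pi^*$, which integrates $W$, and the stated bound at multiples of $mT$. Uniqueness gives $\pi^*P_s=\pi^*$ for all $s$. Finally, $\|P_t(z,\cdot)-\pi^*\|_{\TV}$ is nonincreasing in $t$.

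(c) By (a), the chain $(Z(j))_{j\in\N}$ is irreducible and aperiodic. So its law converges to $\pi^*$ in total variation from $\pi^*$-almost every point \cite[Theorem 4]{RR04}. It therefore suffices to show that the mass $s(t)$ of the part of $P_t(z,\cdot)$ singular to $\pi^*$ tends to $0$. The function $s$ is nonincreasing. Suppose that its limit $s_\infty$ is positive. Choose a compact $B$ with $P_t(z,B)\ge1-s_\infty/2$ for arbitrarily large $t$. At those times the singular part gives $B$ mass at least $s_\infty/2$. By (a) and $\xi\ll\pi^*$, there are $t',c'>0$ with $s(t+t')\le s(t)-c'$ at all those times. This is impossible.

Finally, let $p(z)$ be the probability that the time averages of $\varphi$ converge to $\int\varphi\,d\pi^*$. Then $p=1$ $\pi^*$-almost everywhere by Birkhoff's theorem, and $p=P_tp$ because $\varphi$ is locally bounded. Letting $t\to\infty$ gives $p\equiv1$.
\end{proof}

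\end{document}
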